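\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\tv[1]{\left\lVert#1\right\rVert_{\mathrm{TV}}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}

\title[The product condition for L\'evy-driven Langevin dynamics]{The product condition and cut-off for Langevin dynamics driven by isotropic L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cut-off phenomenon, product condition, Langevin dynamics, L\'evy processes, total variation distance.}
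\subjclass[2020]{60J25, 60G51, 60H10, 37A25}

\begin{document}

\begin{abstract}
For Langevin diffusions in a convex potential, the product condition of Peres implies cut-off in total variation, whatever the dimension. We determine what happens for strongly convex potentials when the noise is a subordinate Brownian motion, for instance an isotropic stable process. With the convexity constant normalised to one, the mixing window in $\R^d$ is at most $\frac12\log d+O(1)$. If the noise has any jumps, this is the only constraint on the time scale $\log d$: every distribution carried by an interval of length $\frac12$ occurs as a limit profile. In particular the product condition does not imply cut-off, even when the Hessian is arbitrarily close to the identity. For stable noise, cut-off also fails for the worst starting point in a ball, although the relaxation time is bounded and the stationary process decorrelates in bounded time.
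\end{abstract}

\maketitle

\section{Introduction}

A sequence of Markov processes has a \emph{cut-off} when its distance to equilibrium falls from almost one to almost zero in a time that is negligible compared with the mixing time. The name goes back to Aldous and Diaconis \cite{AD}, and accounts of the subject can be found in \cite{DI,LP}. A central problem is to recognise cut-off without computing the mixing time. Peres \cite{PE} proposed the \emph{product condition} as a criterion: the mixing time should be much larger than the relaxation time. Examples of Aldous and of Pak show that it is not sufficient in full generality (see \cite{CSC} and Chapter 18 of \cite{LP}). The problem is therefore to decide for which natural classes of processes it is sufficient. It is so for birth and death chains \cite{DLP} and for random walks on trees \cite{BHP}.

Salez \cite{SZ} solved the problem for non-negatively curved diffusions. These include the Langevin dynamics
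\begin{equation}\label{langevin}
\ud X_t=-\nabla U(X_t)\,\ud t+\ud \xi_t,\qquad X_0=x\in\R^d,
\end{equation}
where $U$ is convex and $\xi$ is a Brownian motion. When $\nabla^2U\succeq I$, the relaxation time is at most one, and cut-off occurs as soon as the mixing time diverges, however $d$, $U$ and $x$ vary. Pedrotti and Salez \cite{PS1} gave a second proof based on transport inequalities. Further criteria were obtained in \cite{PD,PS2}.

When $\xi$ has jumps, cut-off for \eqref{langevin} has been studied in a fixed dimension, as the amplitude of the noise tends to zero. Barrera and Pardo \cite{BP} treated linear drifts. Barrera, H\"ogele and Pardo \cite{BHP} treated non-linear coercive drifts with layered stable noise. In that regime the outcome is the same as for Brownian noise \cite{BJ}: there is cut-off, with a bounded window. Moreover, the contraction estimate that expresses positive curvature holds for every additive noise. It is thus natural to ask whether Salez's theorem extends to L\'evy noise. As far as we know, this case of Peres' problem has been open.

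We answer it for subordinate Brownian motions and potentials with $\nabla^2U\succeq I$. The answer is negative for every such noise that has jumps. Cut-off does hold when the mixing time is much larger than $\log d$, because the window is at most $\frac12\log d+O(1)$. We show that the constant $\frac12$ is optimal and, more precisely, we identify all the limit profiles on the time scale $\log d$. Cut-off can fail for arbitrarily small $C^2$ perturbations of the quadratic potential.

The reason is that a jump affects all the coordinates at once. The norm of the noise, divided by $\sqrt d$, is asymptotically deterministic for a Brownian motion, but it stays random in the presence of jumps. A convex potential can convert this random quantity into a displacement of a single coordinate, of any size up to $\sqrt d$. The time needed to forget that displacement is then random and of order $\log d$.

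\section{Preliminaries and main results}

\subsection{Cut-off phenomenon}
We write $\tv{\nu-\nu'}=\sup_A|\nu(A)-\nu'(A)|$, and $\mathcal L(Z)$ for the law of a random variable $Z$. Consider a Markov process on $\R^d$ with semigroup $(P_t)$ and invariant distribution $\mu$. For a point $x$ and a non-empty bounded set $K$, let
\[
D_x(t)=\tv{\delta_xP_t-\mu},\qquad D_K(t)=\sup_{x\in K}D_x(t).
\]
These functions are non-increasing. The mixing time from $K$ is
\[
\tmix(\varepsilon)=\inf\{t\ge0: D_K(t)\le\varepsilon\},\qquad 0<\varepsilon<1.
\]

\begin{definition}
A sequence of processes on $\R^d$, $d\to\infty$, with starting sets $K_d$, has
\begin{itemize}
\item[i)] \emph{cut-off} if $\tmix(\varepsilon)/\tmix(1-\varepsilon)\to1$ for every $\varepsilon\in(0,\frac12)$;
\item[ii)] \emph{logarithmic profile} $\tau$, where $\tau$ is a random variable in $[0,\infty)$, if
\[
\lim_{d\to\infty}D_{K_d}(s\log d)=\Pb(\tau>s)
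\]
for every $s>0$ that is not an atom of $\tau$.
\end{itemize}
\end{definition}

If $\tau$ is positive and not constant, then (ii) implies that the mixing times diverge and that there is no cut-off.

\subsection{The Langevin dynamics and its invariant distribution}
Throughout, $S$ is a fixed subordinator, not identically zero, with L\'evy measure $\Pi$ and
\begin{equation}\label{logmom}
\E[\log(1+S_1)]<\infty .
\end{equation}
The noise is $\xi_t=B_{S_t}$, where $B$ is an independent standard Brownian motion in $\R^d$. By Schoenberg's theorem \cite{SC}, subordinate Brownian motions are the isotropic L\'evy processes whose radial exponent is admissible in every dimension. The noise is Brownian when $\Pi=0$. It is \emph{isotropic $\alpha$-stable}, with $0<\alpha<2$, when $S$ has no drift and $\Pi(u,\infty)=cu^{-\alpha/2}$.

For $\gamma\ge1$ put
\[
V^\gamma_t=\int_0^te^{-2\gamma(t-r)}\,\ud S_r,\qquad V_t=V_t^1 .
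\]
The variable $V_t^\gamma$ has the law of $\int_0^te^{-2\gamma r}\ud S_r$. It therefore increases stochastically to a limit $V^\gamma_\infty>0$, which is finite by \eqref{logmom} (see Section 17 of \cite{SA}).

Let $\mathcal F_d$ be the set of Lipschitz vector fields $F:\R^d\to\R^d$ such that
\begin{equation}\label{mono}
\langle F(x)-F(x'),x-x'\rangle\ge|x-x'|^2\qquad\text{for all }x,x'.
\end{equation}
Any other positive constant on the right can be reduced to one by a linear change of time. For $F\in\mathcal F_d$, let $X^x$ be the pathwise solution of
\begin{equation}\label{sde}
X^x_t=x-\int_0^tF(X^x_r)\,\ud r+\xi_t .
\end{equation}
This Markov process has a unique invariant distribution $\mu$ (see Section \ref{prelim}).

For $\Lambda\in(1,\infty]$, let $\mathcal U_d(\Lambda)$ be the set of smooth functions $U:\R^d\to\R$ with bounded Hessian and
\[
I\preceq\nabla^2U\preceq\Lambda I .
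\]
For such $U$ we have $\nabla U\in\mathcal F_d$, and \eqref{sde} with $F=\nabla U$ is the dynamics \eqref{langevin}.

\subsection{Main results}
The first result bounds the window for every drift in $\mathcal F_d$.

\begin{theorem}\label{window}
For every $\varepsilon\in(0,\frac12)$ there is a constant $C$, depending only on $\varepsilon$ and on the law of $S$, such that
\[
\tmix(\varepsilon)-\tmix(1-\varepsilon)\le\tfrac12\log d+C
\]
for all $d\ge1$, all $F\in\mathcal F_d$ and all bounded starting sets. In particular, there is cut-off whenever $\tmix(\frac12)/\log d\to\infty$.
\end{theorem}

Our main result says that, in the presence of jumps, anything can happen inside this window.

\begin{theorem}\label{profiles}
Assume that $\Pi\neq0$. Let $\Lambda\in(1,\infty]$ and $a\ge0$, and let $\tau$ be any random variable with values in $[a+\frac1{2\Lambda},\,a+\frac12]$. Then there are potentials $U_d\in\mathcal U_d(\Lambda)$ and points $x_d\in\R^d$ such that the dynamics \eqref{langevin} started from $x_d$ has logarithmic profile $\tau$.
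\end{theorem}

Together, the two theorems determine the possible profiles and single out Brownian motion.

\begin{corollary}\label{character}
\begin{itemize}
\item[i)] Let $\Pi\ne0$. A random variable $\tau\ge0$ is the logarithmic profile of some sequence of dynamics \eqref{sde} with $F_d\in\mathcal F_d$ if and only if its law is carried by a closed interval of length $\frac12$.
\item[ii)] Let $\Lambda\in(1,\infty]$. The condition $\tmix(\frac12)\to\infty$ implies cut-off for all sequences $U_d\in\mathcal U_d(\Lambda)$ and $x_d\in\R^d$ if and only if $\Pi=0$.
\end{itemize}
\end{corollary}

The ``if'' part of (ii) is due to Salez \cite{SZ}. Note also that Theorem \ref{profiles} concerns the scale of the mixing time itself. It differs from the theorem of Teyssier \cite{TE}, who realised arbitrary profiles inside the window of Markov chains that do have cut-off.

We now outline the proofs. Theorem \ref{window} follows from a second moment bound and a reflection coupling. For Theorem \ref{profiles} we use two distinguished coordinates and a block $z$ of $d-2$ coordinates. The first coordinate starts far away and serves as a clock. When it crosses a prescribed region, the second coordinate receives a push whose order of magnitude depends on $|z|/\sqrt d$. As in Aldous' example, a single random choice then decides how long mixing takes. The push also disturbs $z$, so we need to know that $z$ does not keep a record of it. We prove that jumps erase the radius of an isotropic block in a time that does not depend on the dimension.

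Section \ref{further} contains stronger statements for stable noise. The proofs are in Section \ref{proofs}, and three elementary facts are collected in the Appendix.

\section{Further results}\label{further}
In this section the noise is isotropic $\alpha$-stable, with $0<\alpha<2$.

\subsection{Relaxation time}
In Corollary \ref{character} the mixing time is compared with the contraction time in \eqref{mono}. One may compare it instead with the asymptotic rate of convergence,
\[
\frac1{\trel}=\inf_{x\in\R^d}\liminf_{t\to\infty}\Big(-\frac1t\log D_x(t)\Big),
\]
which is the spectral gap in the case of a finite reversible chain.

\begin{proposition}\label{relax}
For all $d$ and all $F\in\mathcal F_d$, we have $\trel\le\max(1,1/\alpha)$.
\end{proposition}

Hence, for stable noise and $\tau>0$, all the examples of Theorem \ref{profiles} satisfy the product condition $\tmix(\frac12)/\trel\to\infty$.

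\subsection{Worst starting point}
Theorem \ref{profiles} uses a specially chosen starting point. Also, an asymptotic rate need not describe a non-reversible process at bounded times. The next example addresses both points. It involves the strong mixing coefficient of the stationary process,
\[
\mathfrak a_d(h)=\sup_{A,A'}\big|\Pb_{\mu_d}(X_0\in A,\,X_h\in A')-\mu_d(A)\mu_d(A')\big|.
\]

\begin{theorem}\label{worst}
Let $\lambda>0$ and $s_0\in(0,\frac12)$, and let $K_d=\{x\in\R^d:|x|\le\sqrt d\}$. There are potentials $U_d\in\mathcal U_d(\infty)$, minimal at the origin, such that
\[
\lim_{d\to\infty}D_{K_d}(s\log d)=
\begin{cases}
1&\text{if }0<s<s_0,\\
e^{-\lambda s}&\text{if }s_0<s<\frac12,\\
0&\text{if }s>\frac12,
\end{cases}
\]
and
\begin{equation}\label{alphamix}
\lim_{h\to\infty}\limsup_{d\to\infty}\mathfrak a_d(h)=0 .
\end{equation}
\end{theorem}

By \eqref{alphamix}, initial laws whose densities with respect to $\mu_d$ are uniformly bounded mix in bounded time. The exponential part of the profile is that of Pak's example, where a chain is reset to equilibrium at a small rate. Here the resets are produced by a convex potential and a fixed noise.

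Our statements have two limitations. In Theorem \ref{worst} the bound on the Hessian grows with $d$. Also, the processes with jumps are in general not reversible, and we do not claim a Poincar\'e inequality that is uniform in $d$.

\section{Proofs}\label{proofs}
We write $\ell=\log d$. An event holds \emph{with high probability} if its probability tends to one as $d\to\infty$.

\subsection{Preliminaries}\label{prelim}
For $M>0$, let
\[
p(M)=\E\Big[1\wedge\frac{1+V_\infty}{M^2}\Big].
\]
This quantity does not depend on $d$, and it tends to zero as $M\to\infty$.

\begin{lemma}\label{moment}
Let $\xi'$ consist of $j$ coordinates of $\xi$. Suppose that $Z_t=Z_0-\int_0^tG_r\,\ud r+\xi'_t$, where $Z_0$ is deterministic, $G$ is c\`adl\`ag and adapted to $\xi$, and $\langle G_r,Z_r\rangle\ge|Z_r|^2$. If $|Z_0|\le e^t\sqrt j$, then
\[
\Pb\big(|Z_t|>M\sqrt j\big)\le p(M).
\]
\end{lemma}

\begin{proof}
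Given $S$, the process $\xi'$ is a square integrable martingale whose total quadratic variation satisfies $\E[[\xi']_t\mid S]=jS_t$. It\^o's formula gives
\[
e^{2t}|Z_t|^2\le|Z_0|^2+2\int_0^te^{2r}\langle Z_{r-},\ud\xi'_r\rangle+\int_0^te^{2r}\,\ud[\xi']_r .
\]
By localisation and Fatou's lemma,
\[
\E\big[|Z_t|^2\mid S\big]\le e^{-2t}|Z_0|^2+jV_t\le j(1+V_t).
\]
Markov's inequality, applied conditionally on $S$, completes the proof.
\end{proof}

Fix $F\in\mathcal F_d$ and let $\varphi_t$ be the flow of $\dot x=-F(x)$. By \eqref{mono}, both $\varphi_t$ and $x\mapsto X_t^x$ are $e^{-t}$-Lipschitz. In particular the flow has a unique fixed point $x_*$. Lemma \ref{moment}, applied to $Z_t=X_t^x-\varphi_t(x)$, gives
\begin{equation}\label{spread}
\Pb\big(|X^x_t-\varphi_t(x)|>M\sqrt d\big)\le p(M).
\end{equation}
The laws of $X_t^{x_*}$, $t\ge0$, are therefore tight, and the Krylov--Bogoliubov theorem provides an invariant distribution $\mu$. By contraction, $\delta_xP_t\to\mu$ weakly for every $x$. Thus $\mu$ is unique, and
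\begin{equation}\label{spreadmu}
\mu\big(|x-x_*|>M\sqrt d\big)\le p(M).
\end{equation}

The next lemma uses the reflection coupling of Lindvall and Rogers \cite{LR}, run conditionally on $S$. For couplings and Harnack inequalities obtained by such a conditioning, see \cite{BSW,WW}. We use the convention $0/0=0$.

\begin{lemma}\label{mirror}
The inequality
\[
\tv{\delta_xP_t-\delta_{x'}P_t}\le\E\Big[1\wedge\frac{e^{-\gamma t}|x-x'|}{\sqrt{V^\gamma_t}}\Big]
\]
holds in each of the following cases.
\begin{itemize}
\item[i)] $\gamma=1$, and $x,x'$ are arbitrary.
\item[ii)] $x'=Rx$, where $R$ is the orthogonal reflection in a hyperplane $e^\perp$, the field $F$ commutes with $R$, and $\langle F(w),e\rangle\langle w,e\rangle\ge\gamma\langle w,e\rangle^2$ for all $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition on $S$. Let $t_k=kt/N$ and consider the scheme
\begin{equation}\label{scheme}
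\widehat X_0=x,\qquad \widehat X_k=\varphi_{t/N}(\widehat X_{k-1})+B_{S_{t_k}}-B_{S_{t_{k-1}}},\qquad 1\le k\le N .
\end{equation}
In step $k$, a particle first follows the flow and then follows $B$ during $[S_{t_{k-1}},S_{t_k}]$. Start a second particle from $x'$ and let it follow the same flow. During each Brownian stage, let it move as the mirror image of the first particle in their bisecting hyperplane. Once the particles meet, they move together. By the strong Markov property of $B$, the second particle performs the scheme \eqref{scheme} started from $x'$.

Before the meeting, each flow stage multiplies the distance between the particles by at most $e^{-\gamma t/N}$. In case (i) this follows from \eqref{mono}. In case (ii) the particles remain images of each other under $R$, and it follows from the assumption on $\langle F,e\rangle$. During the Brownian stages the distance has increments $2\,\ud\beta$, where $\beta$ is a real standard Brownian motion.

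Hence, during the $k$-th Brownian stage and until the meeting, $e^{\gamma t_k}$ times the distance is at most $|x-x'|+2\widetilde\beta$, where $\ud\widetilde\beta=e^{\gamma t_k}\ud\beta$ during stage $k$. The process $\widetilde\beta$ is a Brownian motion with a continuous deterministic clock of total duration
\[
A=\sum_{k=1}^Ne^{2\gamma t_k}(S_{t_k}-S_{t_{k-1}})\ge e^{2\gamma t}V_t^\gamma .
\]
If the particles never meet, then $\widetilde\beta$ stays above $-|x-x'|/2$. By the reflection principle, this has probability at most $|x-x'|/\sqrt A$.

Now let $N\to\infty$. The scheme converges by Lemma \ref{split}, and the total variation distance is lower semicontinuous under weak convergence. Integrating over $S$ gives the result.
\end{proof}

Let $(Z,Z_\infty)$ be any coupling of a law $\nu$ with $\mu$, independent of $S$. Part (i) yields
\begin{equation}\label{smooth}
\tv{\nu P_h-\mu}\le\E\Big[1\wedge\frac{e^{-h}|Z-Z_\infty|}{\sqrt{V_h}}\Big].
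\end{equation}
Combined with \eqref{spreadmu}, this shows that for any sequence $F_d\in\mathcal F_d$ with $x_*=0$,
\begin{equation}\label{late}
\lim_{d\to\infty}\sup_{|x|\le\sqrt d}D_x(s\ell)=0\qquad\text{for every }s>\tfrac12 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{window}]
Choose $M$ with $p(M)\le\varepsilon/4$, and suppose that $D_x(t)\le1-\varepsilon$. The closed balls of radius $M\sqrt d$ around $\varphi_t(x)$ and $x_*$ must intersect. Otherwise \eqref{spread} and \eqref{spreadmu} would give $D_x(t)\ge1-\varepsilon/2$.

Consequently, in any coupling of $\delta_xP_t$ with $\mu$, the two variables are within distance $4M\sqrt d$ with probability at least $1-\varepsilon/2$. Take $h=\frac12\ell+C$ in \eqref{smooth}. Since $V_h$ stochastically dominates $V_C$,
\[
D_x(t+h)\le\frac\varepsilon2+\E\Big[1\wedge\frac{4Me^{-C}}{\sqrt{V_C}}\Big].
\]
As $C\to\infty$, the variable $V_C$ converges in law to $V_\infty>0$. The last term is thus at most $\varepsilon/2$ for some $C$ depending only on $\varepsilon$ and the law of $S$. Apply this to every $x\in K$ and every $t>\tmix(1-\varepsilon)$.
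\end{proof}

\subsection{An auxiliary linear process}\label{linear}
In this subsection $\Pi\ne0$. Fix $m\ge1$, a diagonal $m\times m$ matrix $Q\succeq I$ and a number $\Gamma\ge1$. Put $n=d-m$ and write $x=(y,z)\in\R^m\times\R^n$. Split the noise accordingly as $\xi=(\xi^y,\xi^z)$. The potential
\[
U^0(y,z)=\tfrac12\langle y,Qy\rangle+\tfrac\Gamma2|z|^2
\]
defines an Ornstein--Uhlenbeck process, with semigroup $(P^0_t)$ and invariant distribution $\mu_d^0$. We call a function or a measure \emph{isotropic} if it is invariant under the orthogonal maps of the variable $z$. Let
\[
E_M=\{(y,z):|y|\le M,\ |z|\le M\sqrt n\}.
\]

Define random vectors in $\R^{m+1}$ and a Markov kernel from $\R^m\times[0,\infty)$ to $\R^d$ by
\[
J_h=\Big(\int_0^he^{-(h-r)Q}\,\ud\xi^y_r,\ V^\Gamma_h\Big),\qquad
\mathsf K\big((y,v),\cdot\big)=\delta_y\otimes\mathcal N(0,vI_n).
\]
The law of $J_h$ does not depend on $n$, and $J_h$ converges in law to a vector $J_\infty$. Conditioning on $S$ shows that $\mu^0_d=\mathcal L(J_\infty)\mathsf K$. In particular, the law of a fixed coordinate under $\mu_d^0$ does not depend on $d$, and $\inf_d\mu_d^0(E_M)\to1$ as $M\to\infty$.

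\begin{lemma}\label{lln}
Let $C,\eta>0$ and fix a coordinate $i$. With high probability,
\[
\sup_{r,t\le C\ell}|\xi^i_t-\xi^i_r|\le d^\eta .
\]
Moreover, the process $Z_t=\int_0^te^{-\Gamma(t-r)}\ud\xi^z_r$ satisfies
\[
\sup_{t\le C\ell}\Big|\frac{|Z_t|}{\sqrt n}-\sqrt{V_t^\Gamma}\Big|\longrightarrow0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Let $N=\lceil C\ell\rceil$. By \eqref{logmom}, $\Pb(S_1>u)\log u\to0$ as $u\to\infty$. Hence
\[
\Pb(S_N>d^\eta)\le N\,\Pb(S_1>d^\eta/N)\longrightarrow0 ,
\]
and the first claim follows by Brownian scaling.

Given $S$, the process $e^{2\Gamma t}(|Z_t|^2/n-V^\Gamma_t)$ is a centred martingale with variance $2e^{4\Gamma t}(V_t^\Gamma)^2/n$. Doob's inequality on each unit interval gives
\[
\E\Big[\sup_{t\le N}\Big|\frac{|Z_t|^2}n-V^\Gamma_t\Big|^2\ \Big|\ S\Big]\le\frac{8e^{4\Gamma}NS_N^2}{n},
\]
which tends to zero in probability. Finally, $|\sqrt u-\sqrt v|\le\sqrt{|u-v|}$.
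\end{proof}

The next lemma says that the radius of an isotropic block is forgotten in bounded time. We reduce it to the continuity of the law of $J_h$ under small translations. Comparing a L\'evy-driven Ornstein--Uhlenbeck law with its translates is a technique used in fixed dimension by Barrera and Pardo \cite{BP}.

\begin{lemma}\label{forget}
Let $\mathcal I_M$ be the set of isotropic probability measures on $E_M$. For every $M$,
\[
\lim_{h\to\infty}\ \sup_{d>m}\ \sup_{\nu\in\mathcal I_M}\tv{\nu P_h^0-\mu_d^0}=0 .
\]
\end{lemma}

\begin{proof}
We first show that for every $\varepsilon>0$ there are $h_0$ and $\delta>0$ such that
\begin{equation}\label{shift}
\tv{\mathcal L(J_h+w)-\mathcal L(J_h)}\le\varepsilon\qquad\text{for }h\ge h_0,\ |w|\le\delta .
\end{equation}
For $h\ge h_0$, the vector $J_h$ is the sum of a copy of $J_{h_0}$ and an independent vector. It is therefore enough to treat $h=h_0$.

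Pick $u>0$ with $\Pi(u,\infty)>0$. Take $h_0$ so large that, with probability at least $1-\varepsilon/2$, the subordinator has a jump larger than $u$ before time $h_0$. Condition on this event. Given the number and the sizes of these jumps, and the rest of $S$, their times are independent and uniform. Thus $V^\Gamma_{h_0}$ has a density. Given $S$, the first component of $J_{h_0}$ is a non-degenerate Gaussian vector. By Fubini's theorem, the conditional law of $J_{h_0}$ is absolutely continuous. Since translations are continuous in $L^1(\R^{m+1})$, we obtain \eqref{shift}.

We can write $J_\infty$ in law as $J_h+w_h$, where $w_h$ is independent of $J_h$ and tends to zero in probability. So \eqref{shift} also implies that $J_h\to J_\infty$ in total variation.

Let $G$ be a standard Gaussian vector in $\R^n$. By convexity, we may assume that $\nu$ is the law of $(y,\rho\sqrt n\,G/|G|)$ with $|y|\le M$ and $0\le\rho\le M$. Let $\nu'$ be the law of $(y,\rho G)$. We have
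\[
\E\big[(|G|-\sqrt n)^2\big]\le\frac1n\,\E\big[(|G|^2-n)^2\big]=2 .
\]
Hence Lemma \ref{mirror} (i) shows that $\tv{\nu P^0_h-\nu'P^0_h}\to0$ as $h\to\infty$, uniformly in $d$, $y$ and $\rho$. Finally,
\[
\nu'P_h^0=\mathcal L(J_h+w)\mathsf K,\qquad\text{where } w=\big(e^{-hQ}y,\ e^{-2\Gamma h}\rho^2\big).
\]
Its distance to $\mu_d^0$ is at most $\tv{\mathcal L(J_h+w)-\mathcal L(J_\infty)}$, which tends to zero uniformly by \eqref{shift}.
\end{proof}

We now pass to non-linear potentials that agree with $U^0$ on the sets $E_M$.

\begin{proposition}\label{compare}
Let $U_d\in\mathcal U_d(\infty)$ be isotropic, with semigroup $(P_t)$ and invariant distribution $\mu_d$. Assume that
\begin{itemize}
\item[a)] for every $M$, we have $U_d=U^0$ on $E_M$ when $d$ is large;
\item[b)] for the process started at the origin, the $y$-component at time $\ell$ is tight as $d\to\infty$.
\end{itemize}
Then the following statements hold.
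\begin{itemize}
\item[i)] $\tv{\mu_d-\mu_d^0}\to0$.
\item[ii)] If $\nu_d$ are isotropic probability measures and $h_d\to\infty$, then
\[
\limsup_{d\to\infty}\tv{\nu_dP_{h_d}-\mu_d}\le1-\sup_M\liminf_{d\to\infty}\nu_d(E_M).
\]
\item[iii)] The mixing property \eqref{alphamix} holds.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $M$ and $h$. Doob's inequality gives $\E[\sup_{t\le h}|\xi_t^z|^2\mid S]\le4nS_h$, and a similar bound holds for $\xi^y$. By Lemma \ref{damp}, the linear process started in $E_M$ stays in $E_{M'}$ up to time $h$ with a probability that tends to one as $M'\to\infty$, uniformly in $d$. On this event it also solves the non-linear equation when $d$ is large, by (a). Therefore
\begin{equation}\label{agree}
\lim_{d\to\infty}\sup_{x\in E_M}\tv{\delta_xP_h-\delta_xP^0_h}=0 .
\end{equation}
Let $\nu_d$ be isotropic. We split it into its restrictions to $E_M$ and to the complement, and apply \eqref{agree} and Lemma \ref{forget} to the first part. This gives
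\begin{equation}\label{key}
\limsup_{h\to\infty}\limsup_{d\to\infty}\tv{\nu_dP_h-\mu^0_d}\le1-\sup_M\liminf_{d\to\infty}\nu_d(E_M).
\end{equation}

To prove (i), take $\nu_d=\delta_0P_\ell$. By (a), $x_*=0$ for large $d$. The right-hand side of \eqref{key} vanishes by (b) and \eqref{spread}. On the other hand, $\tv{\nu_dP_h-\mu_d}\to0$ as $d\to\infty$, by \eqref{late}. This proves (i). Statement (ii) follows from (i) and \eqref{key}, because $\tv{\nu_dP_h-\mu_d}$ is non-increasing in $h$.

By (i) and \eqref{agree}, it suffices to prove (iii) for the stationary linear process $Y$. Write $Y_0=(y_0,\sqrt v\,G)$, where $(y_0,v)$ has the law of $J_\infty$ and $G$ is an independent standard Gaussian vector. Let $Y'$ be driven by the same noise and start from $(y_0,\sqrt v\,G')$, where $G'$ is an independent copy of $G$.

Condition on $(y_0,v)$, $S$ and $\xi^y$. The $z$-components of $Y_0$ and $Y_h$ then form $n$ independent Gaussian pairs, with a common correlation
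\[
\varrho\le1\wedge e^{-\Gamma h}\sqrt{v/V_h^\Gamma}.
\]
Gebelein's inequality \cite{GE} states that functions of two such vectors have correlation at most $\varrho$ in absolute value, in any dimension. Under the same conditioning, $Y_h'$ is independent of $Y_0$ and has the law of $Y_h$. Hence
\[
\big|\Pb(Y_0\in A,Y_h\in A')-\Pb(Y_0\in A,Y'_h\in A')\big|\le\E[\varrho].
\]
The right-hand side tends to zero as $h\to\infty$, uniformly in $d$.

Given $(y_0,v,G)$, the law of $Y_0'$ is isotropic. Therefore
\[
\big|\Pb(Y_0\in A,Y'_h\in A')-\mu_d^0(A)\mu_d^0(A')\big|\le1-\mu^0_d(E_M)+\sup_{\nu\in\mathcal I_M}\tv{\nu P^0_h-\mu^0_d}.
\]
Let $h\to\infty$, using Lemma \ref{forget}, and then let $M\to\infty$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{profiles}]
We first treat a special case. Let $a>0$ and $1<\gamma<\Gamma<\Lambda$, and assume that $\tau$ takes finitely many values
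\[
a+\frac1{2\Gamma}<\tau_1<\dots<\tau_k<a+\frac1{2\gamma},
\]
each with positive probability. Put $b_i=\gamma(\tau_i-a)$, so that $0<b_1<\dots<b_k<\frac12$.

\smallskip
\emph{Step 1: a random index.}
Let $\overline S$ be a two-sided version of the subordinator, and define
\[
\overline V_r=\int_{-\infty}^re^{-2\Gamma(r-u)}\,\ud\overline S_u,\qquad W=\sup_{0<r<1}\sqrt{\overline V_r}.
\]
The variable $\overline V_0$ has a density, by the argument with uniform jump times in Lemma \ref{forget}. It is independent of the increments of $\overline S$ after time $0$. Given those increments, $W$ is a strictly increasing function of $\overline V_0$. Thus $W$ is positive and has no atoms.

We can therefore choose $0=v_1<v_2<\dots<v_k$ with $\Pb(W>v_i)=\Pb(\tau\ge\tau_i)$. If
\[
\iota=\max\{i:W>v_i\},
\]
then $\tau_\iota$ has the law of $\tau$.

Let $t_0=a\ell$. In dimension $d$ we realise the subordinator as $S_t=\overline S_{t-t_0}-\overline S_{-t_0}$. Then, almost surely, $V^\Gamma_{t_0+r}\to\overline V_r$ uniformly in $r\in[-1,2]$.

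\smallskip
\emph{Step 2: the potential.}
We use Section \ref{linear} with $m=2$, $y=(y^1,y^2)$ and $Q=\mathrm{diag}(\Gamma,\gamma)$. Let $\omega\ge0$ be a smooth function that is positive exactly on $(e^{-\Gamma},1)$. Let $\chi_1\equiv1$. For $i\ge2$, let $\chi_i$ be smooth, equal to zero on $(-\infty,v_i]$, positive on $(v_i,\infty)$, and equal to one on $[v_i+1,\infty)$. Define
\[
U_d(y,z)=U^0(y,z)-\sqrt n\;\omega\Big(\frac{y^1}{\sqrt n}\Big)\sin\Big(\frac{y^2}{\sqrt n}\Big)\sum_{i=1}^kd^{\,b_i}\chi_i\Big(\frac{|z|}{\sqrt n}\Big).
\]
The Hessian of $z\mapsto\chi_i(|z|)$ has eigenvalues $\chi_i''(|z|)$ and $\chi_i'(|z|)/|z|$, which are bounded independently of $n$. Hence, for a constant $C$ independent of $d$,
\begin{equation}\label{small}
\sup|\nabla(U_d-U^0)|\le Cd^{\,b_k},\qquad \sup\|\nabla^2(U_d-U^0)\|_{\mathrm{op}}\le Cd^{\,b_k-1/2}.
\end{equation}
It follows that $U_d\in\mathcal U_d(\Lambda)$ for large $d$.

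The potential is isotropic, and it equals $U^0$ where $|y^1|<e^{-\Gamma}\sqrt n$. By Lemmas \ref{lln} and \ref{damp}, the linear process started at the origin stays in this region up to time $\ell$ with high probability. Thus assumptions (a) and (b) of Proposition \ref{compare} hold.

\smallskip
\emph{Step 3: the trajectory.}
Let $X_t=(y^1_t,y^2_t,z_t)$ start from $x_d=(\sqrt n\,d^{\,\Gamma a},0,0)$. By \eqref{small}, it stays within distance $Cd^{\,b_k}=o(\sqrt n)$ of the linear process with the same starting point and noise. Fix $s>a+\frac1{2\Gamma}$. Lemmas \ref{lln} and \ref{damp} give, in probability and uniformly in $t\le s\ell$,
\begin{equation}\label{fluid}
\frac{y^1_t}{\sqrt n}-e^{-\Gamma(t-t_0)}\to0,\qquad\frac{y_t^2}{\sqrt n}\to0,\qquad\frac{|z_t|}{\sqrt n}-\sqrt{V^\Gamma_t}\to0 .
\end{equation}
In particular, for each $\delta>0$ and with high probability, the perturbation acts before time $s\ell$ only during $[t_0-\delta,t_0+1+\delta]$. Variation of constants then gives, with high probability,
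\[
y^1_{s\ell}=O\big(d^{\,1/2-\Gamma(s-a)}\big)+\zeta^1_d,\qquad
y^2_{s\ell}=\sum_{i=1}^kd^{\,\gamma(\tau_i-s)}A_{i,d}+\zeta^2_d .
\]
Here $(\zeta^1_d,\zeta_d^2)$ is the first component of $J_{s\ell}$, which is tight, and
\[
A_{i,d}=\int_{-1}^2e^{\gamma r}\,\omega\Big(\frac{y^1_{t_0+r}}{\sqrt n}\Big)\cos\Big(\frac{y^2_{t_0+r}}{\sqrt n}\Big)\chi_i\Big(\frac{|z_{t_0+r}|}{\sqrt n}\Big)\ud r .
\]
By \eqref{fluid}, $A_{i,d}$ converges in probability to
\[
A_i=\int_0^1e^{\gamma r}\,\omega(e^{-\Gamma r})\,\chi_i\Big(\sqrt{\overline V_r}\Big)\ud r .
\]

On $\{W>v_i\}$ we have $A_i>0$, because $\overline V$ is right-continuous. On $\{W<v_i\}$, the supremum of $\sqrt{\overline V}$ over some neighbourhood of $[0,1]$ is still smaller than $v_i$, because $\overline V$ is almost surely continuous at $0$ and $1$. So \eqref{fluid} gives the stronger conclusion
\[
\Pb(W<v_i,\ A_{i,d}\ne0)\longrightarrow0 .
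\]
The terms with $i>\iota$ are thus absent with high probability, and the terms with $i<\iota$ are of smaller order than the term $i=\iota$. We obtain
\begin{equation}\label{push}
y^2_{s\ell}=d^{\,\gamma(\tau_\iota-s)}\big(A_\iota+o(1)\big)+\zeta_d^2,\qquad A_\iota>0,
\end{equation}
where $o(1)$ tends to zero in probability. The variables $y^1_{s\ell}$ and $|z_{s\ell}|/\sqrt n$ are tight.

\smallskip
\emph{Step 4: the distance to equilibrium.}
Let $s>a+\frac1{2\Gamma}$ be different from all the $\tau_i$. By \eqref{push}, $y^2_{s\ell}\to\infty$ in probability on $\{\tau_\iota>s\}$. By Proposition \ref{compare} (i), the coordinate $y^2$ is tight under $\mu_d$. Hence
\[
\liminf_{d\to\infty}D_{x_d}(s\ell)\ge\Pb(\tau>s).
\]
For the upper bound, choose $s'\in(a+\frac1{2\Gamma},s)$ such that $[s',s]$ contains no $\tau_i$. The law $\nu_d$ of $X_{s'\ell}$ is isotropic, and Step 3 shows that
\[
\sup_M\liminf_{d\to\infty}\nu_d(E_M)\ge\Pb(\tau<s').
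\]
Proposition \ref{compare} (ii), with $h_d=(s-s')\ell$, gives $\limsup_d D_{x_d}(s\ell)\le\Pb(\tau>s)$. For $s\le a+\frac1{2\Gamma}$, the limit equals one by monotonicity. This proves the special case.

\smallskip
\emph{Step 5: general profiles.}
Let $\tau$ be as in the theorem. Choose $a_j=a+1/j$ and $1<\gamma_j<\Gamma_j<\Lambda$, with $\gamma_j\to1$ and $\Gamma_j\to\Lambda$. There are random variables $\tau^{(j)}$ that converge in law to $\tau$ and take finitely many values in $(a_j+\frac1{2\Gamma_j},a_j+\frac1{2\gamma_j})$. The special case applies to each of them.

Take a countable dense subset of $(0,\infty)$ that contains no atom of $\tau$ or of any $\tau^{(j)}$. In dimension $d$, use the example built for $\tau^{(j(d))}$. If $j(d)\to\infty$ slowly enough, then $D_{x_d}(s\ell)\to\Pb(\tau>s)$ for every $s$ in the dense set. By monotonicity, the convergence extends to every $s>0$ that is not an atom of $\tau$.
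\end{proof}

\begin{proof}[Proof of Corollary \ref{character}]
Sufficiency in (i) is Theorem \ref{profiles} with $\Lambda=\infty$. For necessity, let $0<s<s'$ be non-atoms with $\Pb(\tau>s)<1$ and $\Pb(\tau>s')>0$. For small $\varepsilon$ and large $d$, we have $\tmix(1-\varepsilon)\le s\ell$ and $\tmix(\varepsilon)\ge s'\ell$. Theorem \ref{window} forces $s'-s\le\frac12$.

In (ii), the ``only if'' part is Theorem \ref{profiles} with a positive, non-constant $\tau$. For completeness, we prove the ``if'' part by a short transport argument, in the manner of \cite{PS1}.

Let $S_t=\sigma^2t$. The output of \eqref{scheme} is a Lipschitz function of a standard Gaussian vector. Its squared Lipschitz constant is at most $\sum_ke^{-2(t-t_k)}\sigma^2t/N$, which converges to $V_t\le\sigma^2/2$. By the Gaussian Poincar\'e inequality and Fatou's lemma, every $1$-Lipschitz function has variance at most $\sigma^2/2$ under $\delta_xP_t$, and hence under $\mu$.

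Suppose that $D_x(t)\le1-\varepsilon$. By Chebyshev's inequality, the means of such a function under the two laws differ by at most $2\sigma\sqrt{2/\varepsilon}$. By Kantorovich duality, the two laws admit a coupling whose mean distance satisfies the same bound. Then \eqref{smooth} bounds the window by a constant that depends only on $\varepsilon$.
\end{proof}

\subsection{Proofs for stable noise}

\begin{proof}[Proof of Proposition \ref{relax}]
Let $0<\rho<\min(1,\alpha)$. The variables $V_1$ and $V_\infty$ are positive $\frac\alpha2$-stable. Hence $\E[V_1^{-\rho/2}]<\infty$, and $p(M)=O(M^{-\rho'})$ for every $\rho'<\alpha$. By \eqref{spreadmu}, $\mu$ has a finite moment of order $\rho$. Since $1\wedge u\le u^\rho$, inequality \eqref{smooth} gives, for $t\ge1$,
\[
D_x(t)\le e^{-\rho t}\,\E\big[V_1^{-\rho/2}\big]\int|x-w|^\rho\,\mu(\ud w).
\]
Let $\rho$ increase to $\min(1,\alpha)$.
\end{proof}

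\begin{proof}[Proof of Theorem \ref{worst}]
\emph{Step 1: the potential.}
We use Section \ref{linear} with $m=1$, $Q=1$ and $\Gamma=1/(2s_0)$. Define $v=v_d$ by $\Pi(v,\infty)=\lambda/\ell$, so that $\sqrt v$ is a constant multiple of $\ell^{1/\alpha}$. Let $k=\ell^{\varkappa}$ with $\frac12<\varkappa<\frac1\alpha$. Then
\begin{equation}\label{scales}
k^2/\ell\to\infty\qquad\text{and}\qquad k/\sqrt v\to0 .
\end{equation}
Let $\Theta$ be a smooth convex function with $\Theta=0$ on $(-\infty,0]$ and $\Theta'=1$ on $[1,\infty)$. Write $[w]=\sqrt{1+|w|^2}$, and define
\[
U_d(y,z)=U^0(y,z)+k\sqrt n\;\Theta\big(k[y]+[z]-\sqrt{nv}\big).
\]
The added term is smooth, convex and isotropic. It is minimal at the origin and has a bounded Hessian. The dynamics reads
\[
\ud y_t=-b_ty_t\,\ud t+\ud\xi^y_t,\qquad \ud z_t=-c_tz_t\,\ud t+\ud\xi^z_t,
\]
where
\[
b_t=1+\frac{k^2\sqrt n\,\theta_t}{[y_t]},\qquad c_t=\Gamma+\frac{k\sqrt n\,\theta_t}{[z_t]},\qquad\theta_t=\Theta'\big(k[y_t]+[z_t]-\sqrt{nv}\big)\in[0,1].
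\]
Assumption (a) of Proposition \ref{compare} follows from \eqref{scales}. Assumption (b) follows from Lemma \ref{moment} with $j=1$. Hence \eqref{alphamix} holds. The limit for $s>\frac12$ is \eqref{late}.

\smallskip
\emph{Step 2: when the added term acts.}
Fix $\eta\in(0,\frac12)$. The estimates of this step hold with high probability, simultaneously for all $t\le\ell$ and all starting points in $K_d$. By Lemmas \ref{lln} and \ref{damp},
\begin{equation}\label{yest}
\Big|y_t-y_0\,e^{-\int_0^tb_r\ud r}\Big|\le d^\eta,\qquad\text{and so}\qquad[y_t]\le2\sqrt n .
\end{equation}
The additional force on $z$ has norm at most $k\sqrt n$. With $Z$ as in Lemma \ref{lln}, we therefore have $|z_t-Z_t|\le\sqrt d+k\sqrt n$. Consequently,
\begin{equation}\label{gate}
\Big|\frac{k[y_t]+[z_t]}{\sqrt{nv}}-\sqrt{\frac{V_t^\Gamma}{v}}\Big|\le\frac{5k}{\sqrt v}\longrightarrow0 .
\end{equation}

\smallskip
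\emph{Step 3: lower bounds.}
Let $s<\frac12$, and start from $(\sqrt d,0)$. Fix $u<1$. On the event that $V^\Gamma_t\le uv$ for all $t\le s\ell$, estimate \eqref{gate} shows that $\theta_t=0$ up to time $s\ell$, except with vanishing probability. Then \eqref{yest} gives $y_{s\ell}\ge d^{1/2-s}-d^\eta$, which diverges if $\eta$ is small. Since $y$ is tight under $\mu_d$, Lemma \ref{supV} yields
\[
\liminf_{d\to\infty}D_{K_d}(s\ell)\ge\exp(-\lambda su^{-\alpha/2}).
\]
Letting $u\uparrow1$ gives the lower bound $e^{-\lambda s}$.

Now let $s<s_0$, and start from $y_0=0$ and $z_0=(\sqrt d,0,\dots,0)$. Whenever $\theta_t>0$, estimate \eqref{yest} gives $[z_t]\ge\sqrt{nv}-2k\sqrt n$. Hence $c_t\le\Gamma+o(1)$ uniformly in $t\le\ell$. By Lemmas \ref{lln} and \ref{damp}, the first coordinate of $z_{s\ell}$ is at least $d^{1/2-\Gamma s-o(1)}-d^\eta$ with high probability. This diverges if $\eta$ is small, whereas the same coordinate is tight under $\mu_d$. Thus $D_{K_d}(s\ell)\to1$.

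\smallskip
\emph{Step 4: upper bound.}
Let $s_0<s<\frac12$, and let $x_d=(y_0,z_0)$ be any sequence of points of $K_d$. Two distinct points with the same $y$ and the same $|z|$ are exchanged by a reflection of the variable $z$. Lemma \ref{mirror} (ii) applies to them with $\gamma=\Gamma$, and $\sqrt d\,e^{-\Gamma s\ell}\to0$. We may therefore replace $z_0$ by a uniform point on the sphere of radius $|z_0|$. This changes the law at time $s\ell$ by $o(1)$ in total variation, and it makes the process isotropic.

Fix $0<s'<s''<s$ and $\delta>0$. The probability that $S$ has a jump larger than $e^{4\Gamma\delta}v$ before time $s'\ell-\delta$ converges to
\[
q=1-\exp\big(-\lambda s'e^{-2\alpha\Gamma\delta}\big).
\]
After such a jump, $V_t^\Gamma\ge e^{2\Gamma\delta}v$ during a time $\delta$. By \eqref{gate} and \eqref{yest}, we have $\theta_t=1$ and $b_t\ge k^2/2$ throughout that interval. Choose $\eta<s''-s'$. For large $d$, \eqref{yest} and \eqref{scales} then give
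\[
|y_{s'\ell}|\le\sqrt d\,e^{-\delta k^2/2}+d^\eta\le e^{(s''-s')\ell}.
\]
By the Markov property, we can apply Lemma \ref{moment} to $y$ on $[s'\ell,s''\ell]$. We also apply it to $z$ on $[0,s''\ell]$. It follows that the law $\nu_d$ of the process at time $s''\ell$ satisfies
\[
\liminf_{d\to\infty}\nu_d(E_M)\ge q-2p(M).
\]
Proposition \ref{compare} (ii) gives $\limsup_d D_{x_d}(s\ell)\le1-q$. Let $\delta\downarrow0$ and $s'\uparrow s$. Since the sequence $x_d$ was arbitrary, we conclude that $\limsup_dD_{K_d}(s\ell)\le e^{-\lambda s}$.
\end{proof}

\appendix
\section{Tools}

\begin{lemma}\label{split}
For every c\`adl\`ag path of $\xi$, the output $\widehat X_N$ of \eqref{scheme} converges to $X_t^x$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $\xi^N_r=\xi_{t_k}$ for $t_k\le r<t_{k+1}$. Then $\widehat X_N$ is the value at time $t$ of the solution of \eqref{sde} driven by $\xi^N$, and $\xi^N_t=\xi_t$. If $L$ is the Lipschitz constant of $F$, Gronwall's lemma gives
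\[
|\widehat X_N-X^x_t|\le Le^{Lt}\int_0^t|\xi^N_r-\xi_r|\,\ud r .
\]
The integral tends to zero by dominated convergence.
\end{proof}

\begin{lemma}\label{damp}
Let $w$ be a c\`adl\`ag path in $\R^j$ with $w_0=0$, and let $c\ge0$ be a locally integrable scalar function. If $u_t=u_0-\int_0^tc_ru_r\,\ud r+w_t$, then
\[
\Big|u_t-u_0\,e^{-\int_0^tc_r\ud r}\Big|\le\sup_{r\le t}|w_t-w_r| .
\]
\end{lemma}

\begin{proof}
Let $g(r)=\exp(-\int_r^tc)$. Variation of constants gives
\[
u_t-g(0)u_0=g(0)w_t+\int_0^t(w_t-w_r)g'(r)\,\ud r .
\]
The claim follows because $g'\ge0$ and $g(0)+\int_0^tg'(r)\,\ud r=1$.
\end{proof}

\begin{lemma}\label{supV}
Let $S$ be an $\frac\alpha2$-stable subordinator, let $\Gamma\ge1$, and define $v$ by $\Pi(v,\infty)=\lambda/\ell$. For all $s,u>0$,
\[
\lim_{d\to\infty}\Pb\Big(\sup_{t\le s\ell}V^\Gamma_t\le uv\Big)=\exp(-\lambda su^{-\alpha/2}).
\]
\end{lemma}

\begin{proof}
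The right-hand side is the probability that $S$ has no jump larger than $uv$ before time $s\ell$. This gives the upper bound.

For the lower bound, fix $\eta\in(0,u)$ and consider the jumps larger than $\eta v$ before time $s\ell$. Divide their times by $\ell$ and their sizes by $v$. They then form a Poisson process with a finite intensity that does not depend on $d$. The original times are separated by gaps of order $\ell$. Hence the supremum of their contribution to $V^\Gamma/v$ converges in law to the largest rescaled jump, or to zero if there is none.

Let $S'$ be the sum of the remaining jumps. Its contribution to $V^\Gamma_t$, for $t\le s\ell$, is at most $3H$, where $H=\max_{1\le j\le s\ell+1}(S'_j-S'_{j-1})$. We have
\[
\E[H^2]\le(s\ell+1)\Big[\int_0^{\eta v}r^2\,\Pi(\ud r)+\Big(\int_0^{\eta v}r\,\Pi(\ud r)\Big)^2\Big]\le\big(C\eta^{2-\alpha/2}+o(1)\big)v^2,
\]
with $C$ independent of $\eta$. Letting $d\to\infty$ and then $\eta\to0$ completes the proof.
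\end{proof}

\end{document}
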